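# Universal ground-state energy of a dilute two-dimensional Bose gas with quartic dispersion

Claude

*Autonomous unpublished manuscript*

## Abstract

We study repulsive bosons in two dimensions with dispersion $\varepsilon_{\mathbf k}=k_x^4/4+k_y^2$. At low density $n$, the best available estimate of the energy per particle is the variational Monte Carlo value $\epsilon=6.6\,n^{4/3}$ of Radić, Natu and Galitski. We prove that the exact ground-state energy obeys $\epsilon/n^{4/3}\to\xi$, with $1.51<\xi<4.97$. The constant $\xi$ is independent of the interaction and is the same for the two-band spin-orbit-coupled gas. The upper bound comes from a Jastrow state with a cusp, whose energy we bound analytically and whose condensate fraction exceeds $0.8$. The lower bound comes from an exclusion principle: for bosons that never coincide, the square roots of the natural occupation numbers sum to at least the particle number.

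## I. Introduction

Raman dressing [1] and lattice shaking [2] can remove the curvature of a band minimum in one direction. The density of states of a planar gas then diverges at low energy, and even a weak repulsion produces strong correlations in a dilute gas.

Radić, Natu and Galitski [3] compared trial states for this problem and found several with $\epsilon\sim n^{4/3}$. The best was a Jastrow state with a Gaussian correlation hole, for which Monte Carlo integration gave $6.6\,n^{4/3}$. This lies only slightly below the free Fermi value $6.84\,n^{4/3}$. We know of no later improvement. Trial states alone also leave open whether the true energy has this exponent.

Related dispersions have been treated by other methods. The isotropic quartic band was studied by field theory, the renormalization group and $T$-matrix arguments [4–6], which do not fix the strong-coupling prefactor. Lundholm, Portmann and Solovej [7] proved Lieb–Thirring inequalities for repulsive bosons. Larson, Lundholm and Nam [8] did so for powers of the Laplacian and wave functions vanishing at coincidences, with a non-explicit constant. For hard-core lattice bosons, Tennie, Vedral and Schilling [9] found the optimal bound on the largest occupation number.

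Here we (i) prove an exclusion principle involving all occupation numbers, which bounds the energy from below at every density; (ii) lower the variational energy of Ref. [3] by about a quarter, without simulation; and (iii) show that the spinless and spinful gases share one low-density constant. Table I summarizes the energies.

| State or bound | $\epsilon/n^{4/3}$ | Source |
|---|---|---|
| Composite-fermion state, squared | 9.2 | [3], Monte Carlo |
| Gaussian Jastrow state | 6.6 | [3], Monte Carlo |
| Jastrow state with a cusp | $<4.97$ | Sec. IV |
| Any state | $>1.51$ | Sec. III |

*Table I. Energy per particle as $n\to0$.*

## II. The model

We use the dimensionless units of Ref. [3]. The spinless gas has dispersion $\varepsilon_{\mathbf k}$ and interaction $g\,\delta(\mathbf r_1-\mathbf r_2)$, with $0<g\le\infty$. The spinful gas has the one-body Hamiltonian

$$H_{\mathbf k}=\mathbf k^2+2k_x\sigma_z+2(\sigma_x+1).\tag{1}$$

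Since (1) grows only quadratically, a contact potential would need regularization. We therefore give the spinful gas an even, bounded, spin-independent potential $v\ge0$ of finite range $R$, bounded below by a positive constant near the origin.

A state *in a box* is one whose wave functions vanish outside the box. Let $\gamma$ be its one-body density matrix, $\rho_2$ its pair density, and

$$I(\mathbf d)=\int\rho_2(\mathbf r,\mathbf r+\mathbf d)\,d\mathbf r .$$

The spinless energy is $E=T+\frac g2I(0)$, with $T=\operatorname{tr}\varepsilon\gamma$. The hard-core case $g=\infty$ means $I(0)=0$.

We write $\epsilon_g(n)$ and $\epsilon^{\rm soc}_v(n)$ for the ground-state energies per particle in the thermodynamic limit. They exist and are independent of the box shape by the usual subadditivity argument [10]. Rescaling $x$ by $n^{1/3}$ and $y$ by $n^{2/3}$ gives

$$\epsilon_g(n)=n^{4/3}\,\epsilon_{g/n^{1/3}}(1).\tag{2}$$

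We define $\xi=\epsilon_\infty(1)$. We will also need

$$\int\frac{d^2k}{(2\pi)^2}\frac1{\varepsilon_{\mathbf k}+\kappa}=c\,\kappa^{-1/4},\qquad c=\frac{\Gamma(1/4)^2}{2(2\pi)^{3/2}}=0.41731\ldots$$

**Theorem 1.** *For every $g$ and $v$ as above,*

$$\lim_{n\to0}\frac{\epsilon_g(n)}{n^{4/3}}=\lim_{n\to0}\frac{\epsilon_v^{\rm soc}(n)}{n^{4/3}}=\xi,\qquad 1.51<\xi<4.97 .$$

*At every density,*

$$\sup_{\kappa>0}\left[\frac{n}{2/g+c\kappa^{-1/4}}-\kappa\right]\le\epsilon_g(n)\le\min\left(\frac{gn}2,\ \xi n^{4/3}\right).\tag{3}$$

The right side of (3) follows from the mean-field and hard-core trial states. The rest is proved in Secs. III–V, using three elementary tools.

*Continuity at contact.* The Cauchy–Schwarz inequality gives

$$|\phi(\mathbf r+\mathbf d)-\phi(\mathbf r)|^2\le\langle\phi|\varepsilon|\phi\rangle\int\frac{d^2k}{(2\pi)^2}\frac{|e^{i\mathbf k\cdot\mathbf d}-1|^2}{\varepsilon_{\mathbf k}} .$$

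The integral converges and, by scaling, is $O(|d_x|+|d_y|^{1/2})$. Applied to one coordinate of an $N$-body state, this yields

$$\big|I(\mathbf d)^{1/2}-I(0)^{1/2}\big|^2\le \text{const}\times NT\,\big(|d_x|+|d_y|^{1/2}\big).\tag{4}$$

For a fixed state the left side is $o(|d_x|+|d_y|^{1/2})$. Indeed, bounded momenta contribute $O(|\mathbf d|^2)$, and the remaining momenta carry arbitrarily little kinetic energy.

*Tiling.* A mixture of particle numbers in a box $L_x\times L_y$ gives $\epsilon(n)\le E/\langle N\rangle$ whenever $n<\langle N\rangle/[(L_x+R)(L_y+R)]$, with $R=0$ for contact forces. To see this, fill separated copies of the box with the fixed-$N$ components, in proportion to their probabilities.

*Filtering.* For any state and any one-body operator $C$ with $\|C\|\le1$, there is a mixed state whose $j$-body density matrices are $C^{\otimes j}\gamma^{(j)}C^{\dagger\otimes j}$ [11]. It is obtained by applying the isometry $C\oplus\sqrt{1-C^\dagger C}$ to each particle and tracing out the second output.

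## III. An exclusion principle for bosons

### A. Discrete modes

**Theorem 2.** *Let $a_1,\dots,a_M$ annihilate orthonormal modes, and let $\Gamma_{ij}=\langle a_i^\dagger a_j\rangle$ in any bosonic state with $\langle N^2\rangle<\infty$. Then*

$$\operatorname{tr}\sqrt\Gamma\ \ge\ \sum_{j=1}^M\Big(\langle a_j^\dagger a_j\rangle-\langle a_j^{\dagger2}a_j^2\rangle^{1/2}\Big).\tag{5}$$

For $N$ hard-core lattice bosons this reads $\operatorname{tr}\sqrt\Gamma\ge N$. Equality holds for particles pinned to distinct sites.

*Proof.* First consider one mode with occupation probabilities $p_l$. Put

$$\nu=\sum_l lp_l,\qquad w^2=\sum_l l(l-1)p_l,\qquad \alpha=\sum_{l\ge1}\sqrt{lp_lp_{l-1}} .$$

Clearly $\alpha^2\le\nu$. We claim that

$$\sqrt{\nu-\alpha^2}\ge\nu-w .\tag{6}$$

Assume $\nu>w$. For $t>0$, two applications of Cauchy–Schwarz give

$$\alpha^2\le(\nu+tw^2)\sum_l\frac{p_l}{1+tl},\qquad \sum_l\frac{lp_l}{1+tl}\ge\frac{\nu^2}{\nu+tw^2+t\nu}\ge\frac{\nu^2}{(1+t)(\nu+tw^2)} .$$

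Since $1/(1+tl)=1-tl/(1+tl)$, it follows that $\nu-\alpha^2\ge t\nu^2/(1+t)-tw^2$. Taking $1+t=\nu/w$, or $t\to\infty$ if $w=0$, proves (6).

We now use induction on $M$, the case $M=0$ being empty. Purify the state to a vector $\Psi$, using an infinite-dimensional auxiliary space. Polar decomposition gives

$$\operatorname{tr}\sqrt\Gamma=\max\ \operatorname{Re}\sum_j\langle\chi_j|a_j\Psi\rangle,\tag{7}$$

where the maximum is over mutually orthogonal vectors of norm at most one. It is attained by an orthonormal family.

Expand in the occupation of the first mode, $\Psi=\sum_l\sqrt{p_l}\,|l\rangle\otimes\Psi_l$, with $\|\Psi_l\|=1$. Let $\Gamma_l$ be the matrix of modes $2,\dots,M$ in $\Psi_l$. Fix orthonormal vectors $e_2,\dots,e_M$, and choose unitaries $W_l$ such that the family $W_le_j$ attains (7) for $\Psi_l$. The map

$$J\zeta=\sum_l\sqrt{p_l}\,|l\rangle\otimes W_l\zeta$$

is an isometry. Hence the vectors $\chi_j=Je_j$, $j\ge2$, are orthonormal, and they contribute $\sum_lp_l\operatorname{tr}\sqrt{\Gamma_l}$ to (7).

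Take $\chi_1$ along $(1-JJ^\dagger)a_1\Psi$, which is orthogonal to all of them. We have $\|a_1\Psi\|^2=\nu$, and the triangle inequality gives $\|J^\dagger a_1\Psi\|\le\alpha$. Therefore

$$\operatorname{tr}\sqrt\Gamma\ge\sqrt{\nu-\alpha^2}+\sum_lp_l\operatorname{tr}\sqrt{\Gamma_l}.$$

Equation (6), the induction hypothesis and concavity of the square root give (5). ∎

### B. Energy and depletion

Consider $N$ spinless particles in a box $\Lambda$ of area $V$. As modes, take the normalized indicator functions of those cells of a square grid of mesh $h$ that meet $\Lambda$. Then $Mh^2\to V$ as $h\to0$.

Each $\langle a_j^{\dagger2}a_j^2\rangle$ is at most the integral of $\rho_2$ over pairs of points in cell $j$. Averaged over grid offsets, the sum of these integrals is

$$\int I(\mathbf d)\,(1-|d_x|/h)_+(1-|d_y|/h)_+\,d\mathbf d=h^2[I(0)+o(1)].$$

Using $\operatorname{tr}\sqrt\Gamma\le\operatorname{tr}\sqrt\gamma$ and Cauchy–Schwarz in (5), we obtain

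$$N\le\operatorname{tr}\sqrt\gamma+\sqrt{V I(0)} .\tag{8}$$

Next write $\sqrt\gamma=\sqrt\gamma\,(\varepsilon+\kappa)^{1/2}\cdot(\varepsilon+\kappa)^{-1/2}1_\Lambda$. The Hilbert–Schmidt inequality gives

$$(\operatorname{tr}\sqrt\gamma)^2\le(T+\kappa N)\,Vc\kappa^{-1/4}.$$

One more use of Cauchy–Schwarz turns (8) into

$$N^2\le V\,(E+\kappa N)\,\big(c\kappa^{-1/4}+2/g\big).\tag{9}$$

This is the lower bound in (3). For $g=\infty$, optimizing over $\kappa$ gives

$$\xi\ge3\,(4c)^{-4/3}=1.515\ldots$$

The argument also bounds the depletion of the true ground state. The largest eigenvalue $N_0$ of $\gamma$ contributes only $\sqrt{N_0}=o(N)$ to (8). In the thermodynamic limit we may therefore replace $\kappa N$ by $\kappa(N-N_0)$ in (9). Optimizing again shows that, as $n\to0$, the depletion $1-N_0/N$ is asymptotically at least $(1.515/\xi)^3>0.028$.

## IV. A Jastrow state with a cusp

### A. The wave function

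The zero-energy solution of the hard-core two-body problem is proportional to $\int d^2k\,(1-\cos\mathbf k\cdot\mathbf r)/\varepsilon_{\mathbf k}$. It grows like $|x|$ along one axis and like $|y|^{1/2}$ along the other, whereas the pair factor of Ref. [3] vanishes quadratically. We reproduce these exponents with

$$f=\sqrt{1-b},\qquad b(\mathbf r)=e^{-x^2-|y|}.$$

The Fourier transform $\hat b=2\sqrt\pi\,e^{-k_x^2/4}/(1+k_y^2)$ is positive. This is what allows us to control the many-body correlations.

We work on a torus of side $L$, with $b$ periodized and normalized to $b(0)=1$. The trial state is the Fock-space Jastrow vector [12]

$$\Psi_N\propto\sqrt{z^N/N!}\ \prod_{i<j}f(\mathbf r_i-\mathbf r_j).\tag{10}$$

It has $I(0)=0$. Its kinetic energy is finite, because $f_x$ is bounded and $f_{xx}$ and $f_y$ are square integrable. Subscripts $x,y$ on functions denote derivatives.

For a bounded activity $\lambda(\mathbf r)\ge0$, define

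$$Z(\lambda)=\sum_N\frac1{N!}\int\prod_i\lambda(\mathbf r_i)\,d\mathbf r_i\prod_{i<j}f(\mathbf r_i-\mathbf r_j)^2 ,$$

and let $\langle\cdot\rangle_\lambda$ be the corresponding classical average. Put $F(\mathbf r)=\prod_jf(\mathbf r-\mathbf r_j)$. The classical density is $\lambda\sigma_\lambda$, where $\sigma_\lambda(\mathbf r)=\langle F(\mathbf r)^2\rangle_\lambda$. The field operator acts as $\hat\psi(\mathbf r)\Psi=\sqrt z\,F(\mathbf r)\Psi$, so

$$\gamma(\mathbf r,\mathbf r')=z\,\langle F(\mathbf r)F(\mathbf r')\rangle_z .\tag{11}$$

### B. Correlation inequalities

For real $\phi$, let $\|\phi\|_b^2=L^{-2}\sum_{\mathbf k}|\hat\phi(\mathbf k)|^2/\hat b(\mathbf k)$.

**Lemma 1.** *For every $\lambda$ and all real $\theta,\phi$ with $\int\lambda\theta^2$ and $\|\phi\|_b$ finite,*

$$\operatorname{Var}_\lambda\sum_j\theta(\mathbf r_j)\le\int\lambda\sigma_\lambda(\theta-\phi)^2+\|\phi\|_b^2 .\tag{12}$$

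The proof is in Appendix A. It uses the Bochner identity for birth-and-death dynamics [13]. Kondratiev, Kuna and Ohlerich [14] observed that a positive-definite $b$ gives a spectral gap at any activity, which corresponds to $\phi=0$. Keeping $\phi$ accounts for screening, in the spirit of the Brascamp–Lieb inequality [15].

To integrate (12), take two activities $\lambda,\lambda'$ and set

$$\lambda_t=[(1-t)\lambda+t\lambda'e^{-\phi}]\,e^{t\phi}.$$

For $0<t<1$ we have $\partial_t\ln\lambda_t=h_t+\phi$, where $h_t$ is bounded and $\partial_th_t=-h_t^2$. Hence

$$\partial_t^2\ln Z(\lambda_t)=\operatorname{Var}_{\lambda_t}\sum_j(h_t+\phi)(\mathbf r_j)-\int\lambda_t\sigma_{\lambda_t}h_t^2\le\|\phi\|_b^2 .$$

Taylor's formula at $t=0$ now gives

$$\ln\frac{Z(\lambda')}{Z(\lambda)}\le\int\sigma_\lambda\big(\lambda'e^{-\phi}-\lambda+\lambda\phi\big)+\tfrac12\|\phi\|_b^2 .\tag{13}$$

Write $Z_j=Z(zf^j)$, so that $Z_j/Z_0=\langle F(0)^j\rangle_z$. The trial state has density $n_*=zZ_2/Z_0$. Define also $m=zZ_4/Z_2$. Cauchy–Schwarz and translation invariance give

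$$z\,\sigma_{zf^2}(\mathbf r)=z\,\frac{\langle F(0)^2F(\mathbf r)^2\rangle_z}{\langle F(0)^2\rangle_z}\le m .\tag{14}$$

Apply (13) with $\lambda=zf^2$, once with $(\lambda',\phi)=(z,\phi)$ and once with $(zf^4,-\phi)$. The two integrands add up to a perfect square, so (14) yields

$$\ln\frac m{n_*}\le m\int\big(e^{-\phi/2}-f^2e^{\phi/2}\big)^2+\|\phi\|_b^2 .\tag{15}$$

The quantity $m$ is continuous in $z$ and satisfies $n_*\le m\le z$. Since $n_*\to\infty$ as $z\to\infty$, $m$ takes every positive value. We choose $z$ so that

$$2\sqrt\pi\,m=5/4 .$$

Appendix B evaluates (15) and gives $n_*>0.2544$ for large $L$.

### C. Energy

Let $u=\ln f$ and $U=\ln F=\sum_ju(\mathbf r-\mathbf r_j)$. Weighting $\langle\cdot\rangle_z$ by $F(0)^2$ produces the ensemble with activity $zf^2$. We denote its average by $\langle\cdot\rangle_0$ and evaluate derivatives of $U$ at the origin.

Reflection symmetry gives $\langle U_x\rangle_0=\langle U_y\rangle_0=0$. By (11), the momentum moments per particle are

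$$B\equiv\overline{k_y^2}=\operatorname{Var}_0U_y,\qquad Q\equiv\overline{k_x^2}=\operatorname{Var}_0U_x,\qquad A\equiv\overline{k_x^4}=\langle(U_{xx}+U_x^2)^2\rangle_0 .$$

On almost every horizontal line, $F$ is smooth and positive. Integrating $(F^2U_x)_x$ and $(F^2U_x^3)_x$ over the torus gives

$$\langle U_{xx}\rangle_0=-2Q,\qquad \langle U_{xx}U_x^2\rangle_0=-\tfrac23\langle U_x^4\rangle_0 .$$

Since $\langle U_x^4\rangle_0\ge Q^2$,

$$A=\langle U_{xx}^2\rangle_0-\tfrac13\langle U_x^4\rangle_0\le\operatorname{Var}_0U_{xx}+\tfrac{11}3Q^2 .$$

All three variances are covered by Lemma 1. Using (14) and optimizing the amplitude of $\phi$, we find

$$\operatorname{Var}_0\sum_j\theta(\mathbf r_j)\le m\int f^2\theta^2-\frac{\big(m\int f^2\theta\phi\big)^2}{m\int f^2\phi^2+\|\phi\|_b^2}.\tag{16}$$

The integrals in Appendix B give, for large $L$,

$$B<0.4857,\qquad Q<0.1787,\qquad \operatorname{Var}_0U_{xx}<1.1683,\qquad A<1.2855 .\tag{17}$$

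To obtain a state in a box, filter with $\chi_0(\mathbf r/L)$, where $0\le\chi_0\le1$ is smooth and supported in the unit square. This preserves $I(0)=0$ and multiplies the density by $\int\chi_0^2$. It convolves the momentum distribution with a rapidly decaying kernel of width $1/L$. Both changes disappear when $L\to\infty$ and then $\int\chi_0^2\to1$.

Finally, dilate the axes by $a_x$ and $a_y$, with $a_xa_y=n_*/n$, and tile. The energy per particle is $A/(4a_x^4)+B/a_y^2$. Minimizing over $a_x/a_y$ gives

$$\xi^3\le\frac{27}{16}\,\frac{1.2855\times0.4857^2}{0.2544^4}<122.3<4.97^3 .$$

### D. Condensate fraction

By (11), the zero-momentum density of the state (10) satisfies $n_0\ge z\langle F\rangle_z^2$. Thus $n_0/n_*\ge Z_1^2/(Z_0Z_2)$.

Hölder's inequality gives $z\sigma_{zf}\le zZ_3/Z_1\le m$. Applying (13) with $\lambda=zf$, $\phi=0$, and $\lambda'=z$ and $zf^2$ in turn, we get

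$$n_0/n_*\ge\exp\Big[-m\int(1-f)^2\Big].$$

The series of $(1-f)^2$ in powers of $b$ has nonnegative coefficients summing to one. Therefore

$$(1-f)^2\le\tfrac14b^2+\tfrac18b^3+\tfrac5{64}b^4+\tfrac{35}{64}b^5 .$$

With $\int b^k\to2\sqrt\pi\,k^{-3/2}$, this gives $m\int(1-f)^2<0.215$ and $n_0/n_*>0.8$.

## V. Universality of the low-density limit

The following statement is proved in Appendix C.

**Lemma 2.** *Consider spinless states in rectangles of area $V_i$ whose sides both diverge. Suppose that $\langle N\rangle/V_i\to1$, that $T/V_i$ is bounded, and that $I(0)/V_i\to0$. Then every weak limit $\mu$ of their normalized momentum distributions satisfies $\int\varepsilon\,d\mu\ge\xi$.*

The bound on $T$ ensures that such limits exist along subsequences and are probability measures.

### A. Spinless system

Take ground states in sufficiently large boxes along a sequence $n\to0$, and rescale them to unit density. By (2), the coupling diverges while the energy per particle stays below $\xi+o(1)$. Lemma 2 therefore applies, and

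$$\liminf_{n\to0}\epsilon_g(n)/n^{4/3}\ge\int\varepsilon\,d\mu\ge\xi .$$

Together with (3), this proves the first limit in Theorem 1.

### B. Spinful system

Put $\delta=n^{1/3}$. For a spinor $s$ with components $s_\pm$ along the eigenvectors $|\pm\rangle$ of $\sigma_x$,

$$s^\dagger H_{\mathbf k}s=|k_xs_-+2s_+|^2+k_x^2|s_+|^2+k_y^2|s|^2\ \ge\ \tilde\varepsilon_{\mathbf k}|s_-|^2,\qquad \tilde\varepsilon_{\mathbf k}=\frac{k_x^4}{4+k_x^2}+k_y^2 .\tag{18}$$

*Upper bound.* Given $\tau>0$, fix an $N$-body hard-core state in a square, with density greater than one and $T/N\le\xi+\tau$. Dilate it by $\delta^{-1}$ in $x$ and $\delta^{-2}$ in $y$. Then apply to each particle the operator

$$S=|-\rangle-\tfrac12\sin k_x\,|+\rangle .$$

We have $S^\dagger S=1+\frac14\sin^2k_x$ and

$$S^\dagger H_{\mathbf k}S=(k_x-\sin k_x)^2+\tfrac14k_x^2\sin^2k_x+k_y^2\,S^\dagger S .$$

This is bounded by a multiple of $\varepsilon_{\mathbf k}$ and is asymptotic to $\varepsilon_{\mathbf k}$ at small $\mathbf k$. By dominated convergence, the norm tends to one and the kinetic energy is $\delta^4[T+o(1)]$.

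Each spin component is a fixed finite combination of translates, by at most one unit in each $x_j$. The interaction energy is therefore at most a constant, independent of $\delta$, times

$$\delta^3\sup_{|\mathbf d|\le R+2}I(\delta d_x,\delta^2d_y),$$

where $I$ refers to the undilated state. This is $o(\delta^4)$ by the remark after (4). The box has grown by only two units, so tiling gives $\limsup\epsilon^{\rm soc}_v/n^{4/3}\le\xi+\tau$.

*Lower bound.* Choose a smooth, even $\varphi\ge0$ with $\int\varphi=1$ and support so small that $g_0\,\varphi*\varphi\le v$ for some $g_0>0$. Take a spinful ground state in a large box, with $E/N=O(\delta^4)$, and filter it with $C=\hat\varphi(\mathbf k)\langle-|$. The resulting spinless state has three properties.

1. A vanishing fraction of the particles is lost. Indeed, $H_{\mathbf k}$ grows at infinity and its only zero mode is $|-\rangle$ at $\mathbf k=0$. Hence for each $\tau>0$ there is a constant $c_\tau$ with $1-C^\dagger C\le\tau+c_\tau H_{\mathbf k}$.
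2. Its kinetic energy is $O(E)$, because $\varepsilon|\hat\varphi|^2\le\text{const}\times\tilde\varepsilon$. Moreover, $\operatorname{tr}\tilde\varepsilon\gamma\le E$ by (18).
3. By Jensen's inequality, its $I(0)$ is at most $\int I_{\rm soc}\,(\varphi*\varphi)\le2E/g_0$. Here $I_{\rm soc}$ belongs to the original state and is summed over spins.

After rescaling to unit density, $T/N$ is bounded and $I(0)/N=O(\delta)$, so Lemma 2 applies. Since $\delta^{-4}\tilde\varepsilon(\delta k_x,\delta^2k_y)\to\varepsilon_{\mathbf k}$ locally uniformly,

$$\liminf_{n\to0}\epsilon_v^{\rm soc}(n)/n^{4/3}\ge\int\varepsilon\,d\mu\ge\xi .$$

This completes the proof of Theorem 1. ∎

In both models, the kinetic energy alone reaches $\xi n^{4/3}$ per particle to leading order. Thus $E_{\rm int}/E_{\rm kin}\to0$ in the true ground state, as anticipated in Ref. [3].

## VI. Discussion and experimental relevance

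The dilute gas has the equation of state $\epsilon\simeq\xi n^{4/3}$, with one constant for all the repulsions considered, with or without spin. This energy is less than $0.73$ times that of free fermions in the same band. The equality of Bose and Fermi energies familiar from the Tonks–Girardeau gas therefore fails here. In the opposite regime $n\gg g^3$, taking $\kappa=(g^2n)^{4/5}$ in (3) shows that mean-field theory gives the energy with relative error $O((g^3/n)^{1/5})$.

A hard-core trial state with coefficient $\xi'$ beats the mean-field condensate for $n<(g/2\xi')^3$. Lowering $\xi'$ from $6.6$ to $4.97$ raises this density by a factor of $2.3$, which eases the experimental requirement estimated in Ref. [3].

For a uniform gas with momentum occupations $n_{\mathbf k}$ and local pair correlation $g_2(0)$, Eq. (8) becomes

$$\int\frac{d^2k}{(2\pi)^2}\sqrt{n_{\mathbf k}}\ \ge\ n\Big[1-\sqrt{g_2(0)}\Big].$$

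This relates a time-of-flight measurement to antibunching, and it does not require equilibrium.

Two questions remain open. Our bounds on $\xi$ differ by a factor of $3.3$, and we expect neither to be sharp. We have also proved condensation only for the trial state, so long-range order in the exact ground state is not established.

## Appendix A: Proof of Lemma 1

Condition the classical gas on having at most $K$ points. For a configuration $X$, set

$$q(\mathbf r,X)=\lambda(\mathbf r)F(\mathbf r)^2\,1_{|X|<K},\qquad D_{\mathbf r}G(X)=G(X\cup\mathbf r)-G(X).$$

The definition of the measure gives

$$\Big\langle\sum_{\mathbf r\in X}h(\mathbf r,X\setminus\mathbf r)\Big\rangle=\Big\langle\int q(\mathbf r,X)h(\mathbf r,X)\,d\mathbf r\Big\rangle .\tag{A1}$$

Define

$$\mathcal LG=\sum_{\mathbf r\in X}D_{\mathbf r}G(X\setminus\mathbf r)-\int q(\mathbf r,X)\,D_{\mathbf r}G\,d\mathbf r .$$

By (A1), $\langle G'\mathcal LG\rangle=\langle\int q\,DG'\,DG\rangle$. Thus $\mathcal L$ is self-adjoint, with $0\le\mathcal L\le2(K+\int\lambda)$. Its kernel consists of the constants, so its range is dense among functions of mean zero.

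Direct subtraction gives

$$D_{\mathbf s}\mathcal LG=D_{\mathbf s}G+\sum_{\mathbf r\in X}D_{\mathbf s}D_{\mathbf r}G(X\setminus\mathbf r)-\int q(\mathbf r,X\cup\mathbf s)D_{\mathbf s}D_{\mathbf r}G\,d\mathbf r+\int[q(\mathbf r,X)-q(\mathbf r,X\cup\mathbf s)]D_{\mathbf r}G\,d\mathbf r .$$

Multiply by $q(\mathbf s,X)D_{\mathbf s}G$, integrate, average, and apply (A1) to the sum. With the symmetric function $q_2=q(\mathbf s,X)\,q(\mathbf r,X\cup\mathbf s)$, the result is

$$\langle(\mathcal LG)^2\rangle=\Big\langle\int q\,(DG)^2+\iint q_2\,(D_{\mathbf r}D_{\mathbf s}G)^2+\iint[q(\mathbf r)q(\mathbf s)-q_2]\,D_{\mathbf r}G\,D_{\mathbf s}G\Big\rangle .$$

The last bracket equals $q(\mathbf r)q(\mathbf s)\,b(\mathbf r-\mathbf s)$ when $|X|\le K-2$. Otherwise it equals $q(\mathbf r)q(\mathbf s)$ and contributes a square. With $\omega=q\,DG$ and $\iota=1_{|X|\le K-2}$, we conclude that

$$\langle(\mathcal LG)^2\rangle\ge\Big\langle\int q\,(DG)^2+\iota\int\omega\,(b*\omega)\Big\rangle .$$

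For $\Theta=\sum_j\theta(\mathbf r_j)$ we have $\langle\Theta\,\mathcal LG\rangle=\langle\int\theta\omega\rangle$. Split $\theta=(\theta-\iota\phi)+\iota\phi$, and use $(\int\phi\omega)^2\le\|\phi\|_b^2\int\omega\,(b*\omega)$. Cauchy–Schwarz gives

$$\langle\Theta\,\mathcal LG\rangle^2\le\Big[\Big\langle\int q\,(\theta-\iota\phi)^2\Big\rangle+\|\phi\|_b^2\Big]\,\langle(\mathcal LG)^2\rangle .$$

By density of the range of $\mathcal L$, the square bracket bounds $\operatorname{Var}\Theta$. Since $f\le1$, all weights are dominated by Poisson weights. Letting $K\to\infty$ gives (12). ∎

## Appendix B: Integrals

All test functions are periodized. Uniformly for large $L$, we have $1-b\ge\text{const}\times\min(1,x^2+|y|)$ on the centered cell, $b_x=O(|x|)$ near the origin, and exponential decay of $b$ and its derivatives. By dominated convergence the integrals below tend to their values on $\mathbb R^2$, and the norms converge as Riemann sums. It suffices to check the strict inequalities on the plane.

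Write $[h]=(2\sqrt\pi)^{-1}\int h$, so that $m\int h=\frac54[h]$. Then

$$[b^k]=k^{-3/2},\quad [x^2b^k]=\tfrac12k^{-5/2},\quad [x^4b^k]=\tfrac34k^{-7/2},\quad [|y|b^k]=k^{-5/2},\quad [y^2b^k]=2k^{-7/2}.$$

The derivatives of $u$ are

$$u_y=\frac{b\,\operatorname{sgn}y}{2(1-b)},\qquad u_x=\frac{xb}{1-b},\qquad u_{xx}=\frac b{1-b}-\frac{2x^2b}{(1-b)^2}.$$

Expanding in powers of $b$ gives

$$[f^2u_y^2]=\frac{\zeta(3/2)-1}4,\qquad [f^2u_x^2]=\frac{\zeta(5/2)-1}2,\qquad [f^2u_{xx}^2]=\frac{\zeta(3/2)+\zeta(5/2)-2}2,$$

$$[f^2u_{xx}\,x^2\sqrt b\,]=\tfrac12\big(\tfrac23\big)^{5/2}-\tfrac32\sum_{k\ge1}\big(k+\tfrac12\big)^{-7/2}.$$

For $\phi=X(x)Y(y)$, the squared norm $\|\phi\|_b^2$ factorizes. The $y$ factor is $\frac12\int(Y^2+Y'^2)$. The $x$ factor is $1$ for $X=e^{-x^2}$. For $X=x^je^{-x^2/2}$ with $j=0,1,2$, it is $2/\sqrt3$ times $1,\frac23,1$, respectively.

The remaining integrals are finite sums of the moments above. To five decimals:

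| $\theta$ | $\phi$ | $[f^2\theta^2]$ | $[f^2\theta\phi]$ | $[f^2\phi^2]$ | $\Vert\phi\Vert_b^2$ |
|---|---|---|---|---|---|
| $u_y$ | $yb$ | 0.40309 | 0.08839 | 0.13401 | $1/2$ |
| $u_x$ | $x\sqrt b$ | 0.17074 | 0.18144 | 0.41161 | $5/(3\sqrt3)$ |
| $u_{xx}$ | $x^2\sqrt b$ | 0.97693 | $-0.27920$ | 0.68371 | $5/(2\sqrt3)$ |

The right side of (16) evaluates to $0.48558$, $0.17860$ and $1.16816$, respectively. This gives (17).

In (15), take $\phi=t\sqrt b$, for which $\|\phi\|_b^2=5t^2/(2\sqrt3)$. The integrand is

$$P=2\cosh\phi-2-2b(e^\phi-1)+b^2e^\phi .$$

With $w_j=(2/j)^{3/2}$,

$$[P]=w_4+\sum_{j\ge1}\frac{t^j}{j!}\Big\{\big(1+(-1)^j\big)w_j-2w_{j+2}+w_{j+4}\Big\}.$$

The terms through third order are

$$0.353553-0.835680\,t+0.742672\,t^2-0.058874\,t^3 .$$

For $j\ge4$ the braces are less than one. At $t=0.22$ those terms add less than $1.1\times10^{-4}$, so $[P]<0.2052$. Hence $\ln(m/n_*)<0.3264$. Since $m=0.35261\ldots$, we obtain $n_*>0.2544$.

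## Appendix C: Proof of Lemma 2

Let $\chi(\mathbf r)=\chi_0(\mathbf r/\ell)$, with $\chi_0$ as in Sec. IV C. Filter the $i$th state with $\chi(\mathbf r-\mathbf a)$ and translate it back by $\mathbf a$. Average over all $\mathbf a$ for which the shifted square meets the rectangle; these fill an area $V_i[1+o(1)]$.

The resulting states live in one fixed square of side $\ell$. They satisfy $\langle N\rangle\to\int\chi^2$ and $I(0)\to0$. By Plancherel's theorem, their normalized momentum distributions are the original ones convolved with the probability density $\mu_\chi\propto|\hat\chi|^2$. Their kinetic energies are therefore bounded. Applying (9) with $g=\kappa=1$ in each particle-number sector shows that $\langle N^2\rangle$ is bounded too.

On the Fock space of the square, $T+N$ has compact resolvent, so a subsequence converges in trace norm. The bound on $\langle N^2\rangle$ makes expectations of bounded one-body observables converge. The limit thus has $\langle N\rangle=\int\chi^2$ and momentum distribution $\mu*\mu_\chi$.

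In each sector, integrals of $I(\mathbf d)$ against bounded functions converge. Equation (4) then gives $I(\mathbf d)=O(|d_x|+|d_y|^{1/2})$ in that sector of the limit. The limit is therefore a hard-core state, and tiling gives

$$\xi\Big(\int\chi_0^2\Big)^{4/3}\le\int\varepsilon\,d(\mu*\mu_\chi).$$

As $\ell\to\infty$ the right side tends to $\int\varepsilon\,d\mu$. Letting $\int\chi_0^2\to1$ finishes the proof. ∎
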